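\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Finite type invariants and limit laws for random knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
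We prove the conjecture of Even-Zohar, Hass, Linial, and Nowik that a knot invariant of type $m$, evaluated on a random knot with $2n+1$ petals and divided by $n^m$, converges in distribution. The limit is an explicit $2m$-fold stochastic integral. We also prove a local limit theorem, jointly for all invariants up to a given type, and deduce that the probability of any knot type decays faster than every power of $n$. The same results hold for random grid diagrams and for random polygons in a confined region.
\end{abstract}

\maketitle

\section{Introduction}

This paper applies an idea from the calculus of embeddings to a problem about random knots. Voli\'c \cite{Vo} proved that the real invariants of type $m$ are those detected by stage $2m$ of the linearized Taylor tower. That stage is assembled from configurations of at most $2m$ points on the knot, and the configurations of exactly $2m$ points contribute the weight system. The mechanism is a pigeonhole argument: an alternating sum of local modifications cancels as soon as one of the arcs involved is left free. We will not need the tower itself, but we use this mechanism throughout. For a knot made of many independent pieces, it turns out to determine the asymptotic distribution of every finite type invariant.

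A \emph{petal diagram} is a knot projection shaped like a rose with $2n+1$ petals. Its only crossing is at the center, through which $2n+1$ strands pass at different heights. Every knot has such a diagram \cite{Ad}. Ordering the heights uniformly at random gives a random knot $K_n$. This is the \emph{Petaluma model} of Even-Zohar, Hass, Linial, and Nowik \cite{EHLN1}.

An invariant $v$ of type $m$ is $O(n^{2m})$ on these knots. The authors of \cite{EHLN1} conjectured that its typical size is only $n^m$ and that $v(K_n)/n^m$ has a limiting distribution; see also the survey \cite{EZ}. They found the limit law of the linking number in the analogous model for links, and they established the predicted growth of the moments for the Casson invariant $c_2$ and for the invariant of type $3$. To our knowledge, convergence in distribution has not been proved for any nonconstant knot invariant, nor the moment bound for general $m$.

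To describe the limit, let $B=(\beta_1,\beta_2,\dots)$ be a sequence of independent standard planar Brownian motions, and put
\begin{equation}\label{E:PetalForm}
\Lambda(dB_s,dB_t)=\sum_{k\geq1}\frac{1}{\pi k}\,\det\big(d\beta_k(s),d\beta_k(t)\big).
\end{equation}
For a weight system $w$ of degree $m$, let
\begin{equation}\label{E:IntroLimit}
Y(w)=\sum_D w(D)\int_{0<t_1<\dots<t_{2m}<1}\ \prod_{\{a<b\}\in D}\Lambda(\circ dB_{t_a},\circ dB_{t_b}).
\end{equation}
The sum is over chord diagrams on $\{1,\dots,2m\}$. The Stratonovich integral is made precise in Definition \ref{D:Limit}. Our first result settles the conjecture.

\begin{thm}\label{T:Limit}
Let $v$ be a real invariant of type $m\geq1$ with weight system $w$. Then $v(K_n)/n^m$ converges to $Y(w)$ in distribution and in all moments. The convergence is joint for any finite set of invariants. If $w\neq0$, then $Y(w)$ has a density.
\end{thm}

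In particular, the exponent $m$ is sharp for every invariant that is not of type $m-1$.

We can also estimate the probabilities of individual values. Let $\G_m$ be the abelian group generated by knot types, modulo the relations $[K\#K']=[K]+[K']$ and the resolutions of knots with $m+1$ double points. It is finitely generated. Two knots have the same class in $\G_m$ exactly when no invariant of type $m$, with any coefficients, distinguishes them \cite{G1,Ha}. Choose a basis $v_1,\dots,v_d$ of $\Hom(\G_m,\Z)$ that contains a basis of $\Hom(\G_k,\Z)$ for each $k\leq m$. Let $m_j$ be the least type of $v_j$, let $w_j$ be its weight system in degree $m_j$, and put $Q=m_1+\dots+m_d$.

\begin{thm}\label{T:Local}
Let $m\geq2$. The vector $(Y(w_1),\dots,Y(w_d))$ has a bounded smooth density $f$, and
$$
\sup_{g\in\G_m}\left|\,|\Tor\G_m|\,n^{Q}\,\PP\big([K_n]=g\big)-f\Big(\frac{v_1(g)}{n^{m_1}},\dots,\frac{v_d(g)}{n^{m_d}}\Big)\right|\longrightarrow0 .
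$$
\end{thm}

For $m=2$ this says that $n^2\,\PP(c_2(K_n)=k)=f(k/n^2)+o(1)$ uniformly in $k\in\Z$. The best earlier bound we know for this probability is $O(n^{-1/10})$. It was proved in \cite{EHLN2} in order to show that each knot type has vanishing probability. Letting $m$ grow in Theorem \ref{T:Local} gives much more.

\begin{thm}\label{T:Decay}
For every $\alpha>0$ we have $\sup_K\PP(K_n=K)=O(n^{-\alpha})$, where $K$ ranges over all knot types.
\end{thm}

We prove all three theorems at the same time for two other standard models, in which only the form $\Lambda$ is different. One is the random grid diagram, for which a polynomial bound on the probability of a knot type appears in \cite{Wi}. The other is Millett's polygon with independent uniform vertices in a bounded region \cite{Mi}, a model of confined polymers \cite{Ar}. There Theorem \ref{T:Decay} contains the statement, of Frisch--Wasserman--Delbr\"uck type, that a long polygon is knotted with probability tending to one. We know of no earlier proof of this for that model.

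The argument has four parts.
\begin{itemize}
\item If $k$ arcs of a knot are rerouted independently, the $k$-fold difference of $v$ vanishes for $k>2m$. For $k=2m$ it is the weight system evaluated on linking numbers (Proposition \ref{P:Cube}).
\item The invariant is a sum over configurations of at most $2m$ points, and a configuration with an isolated point has mean zero. This gives the scale $n^m$ (Proposition \ref{P:Moments}).
\item In the limit, isolated points become Brownian increments and colliding pairs become Stratonovich corrections (Proposition \ref{P:Convergence}).
\item Applying the Cauchy--Schwarz inequality $2m$ times replaces $v$ by its $2m$-fold difference. This controls the characteristic function at all frequencies (Propositions \ref{P:Window} and \ref{P:Characters}).
\end{itemize}
The first part is essentially known, and we indicate its sources below. The third follows the classical treatment of degenerate $U$-statistics \cite{DM}. The fourth is Weyl differencing. Decoupling of this kind has been used for anticoncentration in \cite{CTV} and for local limit theorems in random graphs in \cite{Be,SS}.

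Throughout, $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line.

\section{Finite type invariants and configurations on a knot}\label{S:FiniteType}

We first fix our conventions; see \cite{BN,CDM} for background. Knots are oriented and polygonal, and they carry a base point. An invariant $v$ with values in an abelian group extends to knots with double points by taking, at each double point, the positive resolution minus the negative one. It is of \emph{type $m$} if it vanishes on knots with $m+1$ double points.

A \emph{chord diagram} of degree $m$ is a partition of $\{1,\dots,2m\}$ into pairs. The value of a type $m$ invariant on a knot with $m$ double points depends only on the associated diagram $D$. We denote it by $w(D)$ and call $w$ the \emph{weight system} of $v$. It vanishes if $D$ has a chord $\{a,a+1\}$. If $v$ is additive under connected sum, then $w$ also vanishes on any concatenation of two nonempty diagrams.

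The homomorphisms out of $\G_m$ are the additive invariants of type $m$. The quotient $\Hom(\G_k,\Z)/\Hom(\G_{k-1},\Z)$ embeds in the group of integer weight systems of degree $k$. So the basis $v_1,\dots,v_d$ of the Introduction exists, and the $w_j$ of any one degree are linearly independent over $\R$. We will use the following standard consequence of the Milnor--Moore theorem.

\begin{thm}[see \cite{BN,CDM}]\label{T:Structure}
Every real invariant of type $m$ is a polynomial in $v_1,\dots,v_d$ of weighted degree at most $m$, where $v_j$ has weight $m_j$. Conversely, every such polynomial is of type $m$.
\end{thm}

\subsection{Rerouting arcs}

Let $a_1^0,\dots,a_k^0$ be disjoint arcs of a knot, listed in order from the base point. Let $a_i^1$ be another arc with the same endpoints as $a_i^0$. For $x\in\{0,1\}^k$, let $K_x$ be the curve that uses the arcs $a_i^{x_i}$, and assume that all the $K_x$ are embedded. The \emph{rings} $\gamma_i=a_i^1-a_i^0$ are then disjoint closed curves.

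The next statement goes back to Goussarov \cite{G2}; see also \cite{BN2,Co}. It is the combinatorial counterpart of the result of \cite{Vo} quoted above. We include the proof because we need arbitrary coefficients.

\begin{prop}\label{P:Cube}
Let $v$ be of type $m\geq1$, with values in any abelian group. Then
$$
\sum_{x\in\{0,1\}^k}(-1)^{k-|x|}v(K_x)=
\begin{cases}
0,&k>2m,\\[2pt]
\displaystyle\sum_D\Big(\prod_{\{a,b\}\in D}\lk(\gamma_a,\gamma_b)\Big)w(D),&k=2m.
\end{cases}
$$
\end{prop}

\begin{proof}
After a small perturbation of the arcs $a_i^1$, the union of all the arcs with the knot is an embedded graph. Let $U$ be the left side minus the right side. This is an isotopy invariant of such graphs. Extend it to graphs with $j$ double points in the interiors of edges, using the orientation of the knot on every edge. We show that $U=0$ by downward induction on $j$.

If $j>m$, both sides vanish. Indeed, each $K_x$ either contains all the double points or is unaffected by one of them, and a product of $m$ linking numbers is of type $m$.

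Let $j\leq m$, and suppose that some ring $\gamma_i$ carries no double point. Move $a_i^1$ by a generic homotopy to a close parallel of $a_i^0$. By induction, the crossing changes along the way do not alter $U$. At the end $\gamma_i$ bounds a thin disc missing the rest of the graph, apart from the two endpoints. The terms on the left now cancel in pairs, and all linking numbers with $\gamma_i$ are zero. So $U=0$.

If no ring is free, then $k=2m$, $j=m$, and the double points pair off the rings according to a diagram $D$. Only one $K_x$ contains all the double points, so the left side is $(-1)^{k-|x|}w(D)$. A positive crossing change between $a_i^{x_i}$ and $a_l^{x_l}$ changes $\lk(\gamma_i,\gamma_l)$ by $(-1)^{x_i+x_l}$. Hence the right side has the same value.
\end{proof}

\subsection{Sums over configurations}

An \emph{arrow diagram} is a chord diagram whose chords are directed. A knot diagram determines an arrow diagram, with one arrow from the upper to the lower point of each crossing. Marking each arrow with the sign of its crossing gives the \emph{Gauss diagram}.

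\begin{thm}[Goussarov {\cite[Theorem 3.A]{GPV}}]\label{T:Goussarov}
Let $v$ be an integer invariant of type $m$. There is a function $\psi$ on signed arrow diagrams, vanishing on those with more than $m$ arrows, such that $v(K)$ is the sum of $\psi$ over all subdiagrams of any based Gauss diagram of $K$.
\end{thm}

The same holds for real invariants, since they are linear combinations of integer ones. The function $\psi$ may depend on the signs in any way, while we need a formula in which signs enter multiplicatively.

Two arrows are \emph{parallel} if their tails come in the same order as their heads, and \emph{antiparallel} otherwise. An \emph{occurrence} of an unsigned arrow diagram $A$ in a knot diagram assigns a crossing to each arrow, with the tail at the upper point and the head at the lower point. We require that the images of the points $1,2,\dots$ of $A$ be weakly increasing along the knot, and that arrows sent to the same crossing be parallel. If the crossing $y$ has sign $\varepsilon_y$ and is used $r_y$ times, the \emph{weight} of the occurrence is $\prod_y\varepsilon_y^{r_y}/r_y!$. Write $\langle A,K\rangle$ for the total weight of the occurrences of $A$ in a given diagram of $K$.

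\begin{prop}\label{P:Formula}
For each real invariant $v$ of type $m$ there are real numbers $\mu(A)$, equal to zero when $A$ has more than $m$ arrows, such that $v(K)=\sum_A\mu(A)\langle A,K\rangle$ for every diagram of every knot $K$.
\end{prop}

\begin{proof}
Label the arrows of a diagram by power series in noncommuting variables $a$ and $b$. A word stands for a bundle of adjacent parallel arrows, positive for $a$ and negative for $b$, and the empty word deletes the arrow. Then $\psi$ extends multilinearly to labeled diagrams. Put $g=1+a$ and $h=1+b$. Theorem \ref{T:Goussarov} says that $v(K)$ is the value of $\psi$ when positive crossings are labeled $g$ and negative crossings are labeled $h$.

View a crossing as a braid generator $\sigma^{\pm1}$ and replace it by $\sigma^{\pm1}(\sigma^{\mp1}\sigma^{\pm1})^k$. The knot is unchanged, and the same strand is on top at all $2k+1$ crossings. So we may use the labels $g(hg)^k$ and $(hg)^kh$ instead, for any integer $k\geq0$. The resulting value of $\psi$ is a polynomial in $k$, and it therefore equals $v(K)$ at $k=-1/2$ as well. For this $k$ the two labels are inverse to each other. They can thus be written as $\exp(z)$ and $\exp(-z)$, where $z$ has no constant term. Let $\mu(A)$ be the value of $\psi$ on $A$ with every arrow labeled $z$, and expand the exponentials.
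\end{proof}

\begin{lemma}\label{L:Relations}
Let $0\leq 2t\leq m$. Take a chord diagram $D$ of degree $m-t$ and direct $t$ of its chords. Replace each undirected chord by the sum of its two directions. Replace each directed chord by two adjacent parallel copies minus two adjacent antiparallel copies. The value of $\mu$ on the result is $w(D)$ if $t=0$, and is $0$ if $t>0$.
\end{lemma}

\begin{proof}
Realize $D$ by a singular knot diagram and resolve the $t$ chosen double points in any way. Next to each of these $t$ crossings, one can perform a second Reidemeister move between the two strands where they run in opposite directions, with either strand on top. Put on top the strand prescribed by the direction of the chord. Now take the alternating sum of $v$ over the resolutions of the remaining double points and over performing or omitting each move. The result is $w(D)$ if $t=0$, and is $0$ otherwise.

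We compute the same sum from Proposition \ref{P:Formula}. A double point contributes the sum of the two directions of its chord, plus terms with more arrows. A move creates two antiparallel arrows of opposite signs. Its terms with one arrow cancel. Its terms with two arrows are a parallel pair, with coefficient $\frac12+\frac12$, and an antiparallel pair, with coefficient $-1$. These lowest terms already use $m$ arrows in total, so $\mu$ vanishes on all the other terms.
\end{proof}

\section{Three models of random knots}\label{S:Models}

\subsection{Steps and pieces}

Consider a closed path in the $(x,h)$-plane consisting alternately of \emph{columns}, with distinct abscissae, and \emph{rows}, with distinct heights. Send each corner $(x,h)$ to $(x,x^2,h)\in\R^3$ and join consecutive corners by straight segments. This gives a knot. By convexity of the parabola, the path is a diagram of this knot in which columns pass over rows.

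In each model, $\xi_0,\dots,\xi_n$ are independent uniform points of a space $S$. Indices are read modulo $n+1$, and distances between indices are cyclic. The knot $K_n$ is a concatenation of \emph{steps} $\sigma_0,\sigma_1,\dots,\sigma_n$, based at the start of $\sigma_0$. The step $\sigma_i$ is determined by $\zeta_i=(\xi_{i-1},\xi_i)$.
\begin{itemize}
\item[(U)] \emph{Confined polygons.} Here $S$ is a nonempty bounded open subset of $\R^3$, and $\sigma_i$ is the segment from $\xi_{i-1}$ to $\xi_i$. We project to a fixed plane.
\item[(G)] \emph{Grid diagrams.} Here $S=[0,1]^2$, and $\sigma_i$ goes from $\xi_{i-1}$ to $\xi_i$ along a column and then a row.
\item[(P)] \emph{Petal knots.} Here $S=[0,1]^2$ and $\xi_i=(h_{2i-1},h_{2i})$, where $h_{-1}$ is unused. For $1\leq i\leq n$, the step $\sigma_i$ has corners
$$
(i,h_{2i-2}),\ \ (i,h_{2i-1}),\ \ (n+1+i,h_{2i-1}),\ \ (n+1+i,h_{2i}),\ \ (i+1,h_{2i}).
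$$
The step $\sigma_0$ has corners $(n+1,h_{2n})$, $(n+1,h_0)$, $(1,h_0)$.
\end{itemize}
In each case the diagram is almost surely generic.

Model (P) is the familiar grid form of a petal diagram with heights $h_0,\dots,h_{2n}$ \cite{Ad,EZ}. To see this, straighten each petal to a vertical segment over a point of a circle, and each strand to a horizontal chord. Number the $2n+1$ points cyclically. Each chord then advances by $n+1$ modulo $2n+1$, as the rows of (P) do. Sliding the points onto a parabola, through convex positions, is an isotopy. The choice of orientation of $\R^3$ is immaterial, since $h\mapsto1-h$ preserves the distribution.

We divide each $\sigma_i$ with $i\neq0$ into \emph{pieces}. In (U) the step is one piece. In (G) the pieces are the column and the row. In (P) they are the first column, called the \emph{left column}, and the union of the other three segments, called the \emph{hairpin}. Each piece has two \emph{end variables}: the vertices of a segment in (U), the abscissae of a row in (G), or the heights of a column or hairpin.

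Exchanging the end variables preserves the probability measure and reverses the orientation of the piece. For a hairpin it also exchanges the left ends $i$ and $i+1$ of the two rows. This has no effect on crossings with steps at distance at least $2$, because those steps have no column with abscissa in $[i,i+1]$.

\subsection{Moments}

Let $A$ have $r\geq1$ arrows. For $\bi=(i_1\leq\dots\leq i_{2r})$, let $F_A(\bi)$ be the total weight of the occurrences of $A$ that send each point $a$ into the step $\sigma_{i_a}$. Thus
\begin{equation}\label{E:Sum}
\langle A,K_n\rangle=\sum_{\bi}F_A(\bi).
\end{equation}

\begin{lemma}\label{L:Kernel}
\begin{enumerate}
\item $F_A(\bi)$ is a function of $\zeta_{i_1},\dots,\zeta_{i_{2r}}$, bounded in terms of $r$. If no index is $0$, this function depends on $n$ and $\bi$ only through which of the gaps $i_{a+1}-i_a$ are $0$, $1$, or at least $2$.
\item If $i_a\neq0$ is at distance at least $2$ from all the other indices, then the integral of $F_A(\bi)$ over $\zeta_{i_a}$ is zero.
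\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because each step has at most four segments and, in (P), the stated data determine the relative order of all the abscissae involved.

For (2), split $F_A(\bi)$ according to the piece that contains the image of $a$, and exchange the end variables of that piece. The other steps involved do not move. The crossing at $a$ stays in place and changes sign. Since $a$ is alone in its step, that crossing is used once and the order of the points is unaffected. So each part of $F_A(\bi)$ changes sign.
\end{proof}

Given a list of indices, join two entries if they are at distance at most $1$, and call the connected components \emph{clusters}. The size of a cluster is its number of entries.

\begin{prop}\label{P:Moments}
Let $W\subseteq\{0,\dots,n\}$ have $\ell\geq1$ elements. Let $X$ be any set of tuples $\bi$, each of which has an index in $W$. Then for every $p<\infty$,
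$$
\Big\|\sum_{\bi\in X}F_A(\bi)\Big\|_p\leq C_{r,p}\,n^{r}(\ell/n)^{1/2}.
$$
In particular, $\|v(K_n)\|_p=O(n^m)$ for every real invariant $v$ of type $m$.
\end{prop}

\begin{proof}
We may take $p$ even. Expand the $p$th moment as a sum of bounded terms over lists of $2rp$ indices. By Lemma \ref{L:Kernel}, a list contributes zero if it has a cluster of size one located anywhere but at $0$. There are boundedly many ways to partition the entries into clusters. In a contributing list, a cluster of size $e$ can be placed in at most $Cn^{e/2}$ ways, and in at most $C\ell^{e/2}$ ways if it meets $W$. At least $p$ entries lie in clusters that meet $W$. Hence at most $Cn^{rp}(\ell/n)^{p/2}$ lists contribute. For the last statement, take $W=\{0,\dots,n\}$ and use Proposition \ref{P:Formula}.
\end{proof}

\section{The limit law}\label{S:Limit}

\subsection{The linking form and its stochastic integrals}

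For $f\in L^2(S^2)$, put
$$
(\Pi f)(x,y)=f(x,y)-\bar f(x)+\bar f(y),\qquad\text{where }\bar f(x)=\E f(x,\xi_1).
$$
The operator $\Pi$ is bounded and kills every \emph{coboundary} $g(y)-g(x)$. Let $L\subset L^2(S^2)$ be the space of functions of mean zero. Then $\Pi$ maps $L$ to the Hilbert space $H=\{f:\bar f=0\}$. For $f\in L$, the variables $\Pi f(\zeta_i)$ are martingale differences, and the sum of the $f(\zeta_i)-\Pi f(\zeta_i)$ telescopes. Comparing the covariances of long sums gives
\begin{equation}\label{E:Covariance}
\sum_{j=-1}^{1}\E\,f(\zeta_i)f'(\zeta_{i+j})=\langle\Pi f,\Pi f'\rangle\qquad(f,f'\in L).
\end{equation}

Let $1\leq i$ and $i+2\leq j\leq n$. Let $\lambda^+(\zeta_i,\zeta_j)$ be the sum of the signs of the crossings where $\sigma_i$ passes over $\sigma_j$, and define $\lambda^-$ likewise with $\sigma_i$ underneath. By Lemma \ref{L:Kernel}, these are two fixed elements of the Hilbert tensor product $L\otimes L$.

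\begin{lemma}\label{L:Form}
The tensors $(\Pi\otimes\Pi)\lambda^+$ and $(\Pi\otimes\Pi)\lambda^-$ are equal. Denote them by $\Lambda\in H\otimes H$. In model \textup{(P)},
$$
\Lambda=\sum_{k\geq1}\frac{1}{\pi k}\,(e_k\otimes f_k-f_k\otimes e_k)
$$
for an orthonormal family $e_1,f_1,e_2,f_2,\dots$ in $H$.
\end{lemma}

\begin{proof}
Up to sign, $\lambda^+-\lambda^-$ is the algebraic intersection number of the two projected steps. In (U) and (G), close up the first step by joining both its ends to a fixed point of the plane. Close up the second using another fixed point. Two closed plane curves have intersection number zero, and the terms we have added are coboundaries in one argument or the other. This proves the first claim for (U) and (G).

In (P), let the successive heights be $a,b,c$ in the earlier step and $a',b',c'$ in the later one. Put $\vartheta([x],[y])=\frac12\sgn(x-y)$ and extend bilinearly to formal sums. The only possible crossings are those of the second column of the earlier step over the rows of the later step, and those of the left column of the later step over the rows of the earlier step. Up to a common sign,
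$$
\lambda^+=\vartheta([b]-[c],[b']-[c']),\qquad \lambda^-=\vartheta([b]-[c],[b']-[a']).
$$
The difference is a coboundary in the second argument. Also, $\lambda^+$ already lies in $H\otimes H$, so $\Lambda=\lambda^+$. For $x,y\in(0,1)$ we have
$$
\tfrac12\sgn(x-y)=(x-y)+\sum_{k\geq1}\frac{\sin2\pi k(x-y)}{\pi k}.
$$
The linear term drops out of $\lambda^+$. The formula follows, with $e_k$ and $f_k$ equal to $\sin2\pi kb-\sin2\pi kc$ and $\cos2\pi kb-\cos2\pi kc$ in the appropriate order.
\end{proof}

For a chord diagram $D$ of degree $m$, let $\Lambda_D\in H^{\otimes2m}$ have a copy of $\Lambda$ in the positions $a<b$ of each chord. Let $J$ be a set of disjoint pairs of the form $\{a,a+1\}$ in $\{1,\dots,2m\}$, and put $q=2m-2|J|$. Contracting along the pairs of $J$ gives a tensor $\tr_J\Lambda_D\in H^{\otimes q}$. This is well defined if no pair of $J$ is a chord of $D$, since a product of two or more Hilbert--Schmidt operators has a trace. If some pair of $J$ is a chord of $D$, we set $\tr_J\Lambda_D=0$.

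Collapse each pair of $J$ to one point, and assign increasing times in $(0,1)$ to the resulting $2m-|J|$ points. Integrating out the times of the collapsed points leaves a polynomial $\nu_J$ in the other times $t_1<\dots<t_q$. Let $B$ be a cylindrical Brownian motion on $H$, so that $\E B_s(f)B_t(f')=\min(s,t)\langle f,f'\rangle$. For $T\in H^{\otimes q}$, define the iterated It\^o integral
$$
\I_J(T)=\int_{0<t_1<\dots<t_q<1}\nu_J(t)\,T(dB_{t_1},\dots,dB_{t_q}).
$$
When $q=0$, this is the constant $T/m!$.

\begin{definition}\label{D:Limit}
For a real weight system $w$ of degree $m$, put
$$
Y(w)=\sum_Dw(D)\sum_J2^{-|J|}\,\I_J(\tr_J\Lambda_D).
$$
\end{definition}

This is the usual It\^o expansion of the Stratonovich integral \eqref{E:IntroLimit}. In model (P), Lemma \ref{L:Form} gives \eqref{E:PetalForm} with $\beta_k=(B(e_k),B(f_k))$.

\begin{lemma}\label{L:Ustat}
Let $q\geq1$ and $\Phi\in L^{\otimes q}$. Let $\bj$ range over increasing $q$-tuples in $\{1,\dots,n\}$ with all gaps at least $2$, and write $\zeta_\bj=(\zeta_{j_1},\dots,\zeta_{j_q})$. For any real coefficients $a_\bj$,
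\begin{equation}\label{E:Bessel}
\Big\|\sum_\bj a_\bj\Phi(\zeta_\bj)\Big\|_2^2\leq C_q\|\Phi\|^2\sum_\bj a_\bj^2 .
\end{equation}
Moreover, $n^{-q/2}\sum_\bj\nu_J(\bj/n)\Phi(\zeta_\bj)$ converges in distribution to $\I_J(\Pi^{\otimes q}\Phi)$, jointly for finitely many choices of $m$, $J$, and $\Phi$.
\end{lemma}

\begin{proof}
The terms for $\bj$ and $\bj'$ are orthogonal unless every entry of $\bj'$ is within $1$ of an entry of $\bj$. Each term is therefore correlated with boundedly many others, which gives \eqref{E:Bessel}.

Approximate $\Phi$ in norm by linear combinations of tensors $f_1\otimes\dots\otimes f_q$ with $f_a\in L$ bounded. Approximate $\nu_J$ in $L^2$ of the simplex by linear combinations of indicators of boxes $I_1\times\dots\times I_q$, where $I_1<\dots<I_q$ are disjoint closed intervals. By \eqref{E:Bessel} and convergence of Riemann sums, the resulting error is small in $L^2$ for all large $n$. By the It\^o isometry, so is the error in the proposed limit.

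For one tensor and one box, the normalized sum is, for large $n$, the product of the variables $n^{-1/2}\sum_{j/n\in I_a}f_a(\zeta_j)$. By the central limit theorem for $1$-dependent sequences \cite{HR} and by \eqref{E:Covariance}, any finite family of such variables converges jointly to the corresponding increments of the $B(\Pi f_a)$. The product of these increments is the iterated integral over the box.
\end{proof}

\subsection{Collisions of configuration points}

In the proof below, the factor $2^{-|J|}$ comes from invariance under reversal of time. This is a familiar source of Stratonovich limits; compare \cite{DOP}.

\begin{prop}\label{P:Convergence}
If $v$ is a real invariant of type $m\geq1$ with weight system $w$, then $v(K_n)/n^m$ converges in distribution to $Y(w)$. The convergence is joint for finitely many invariants.
\end{prop}

\begin{proof}
Expand $v(K_n)$ using Proposition \ref{P:Formula} and \eqref{E:Sum}. Call a random variable \emph{negligible} if its $L^2$ norm is $O(n^{m-1/2})$. By Proposition \ref{P:Moments}, we may discard the diagrams with fewer than $m$ arrows and the tuples that contain $0$. Fix $A$ with $m$ arrows, and let $D$ be its underlying chord diagram.

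\vskip 5pt\noindent
{\bf Step 1: Reduction to isolated points and pairs.}
Suppose a list of $4m$ indices has no cluster of size one and some cluster of size at least three. It then has at most $2m-1$ clusters, so there are $O(n^{2m-1})$ such lists. Expanding the second moment, we see that the tuples $\bi$ with a cluster of size at least three have a negligible sum.

For each remaining tuple, the clusters of size two form a set $J$ of pairs $\{a,a+1\}$, and each of these pairs has gap $0$ or $1$. Fix $J$ and the gaps. Distinct clusters depend on disjoint sets of variables. Average $F_A(\bi)$ over the variables of the pairs, one pair at a time. The error made at each stage has mean zero in the variables of that pair, and also in the variables of each isolated index. So two error terms are orthogonal unless their combined list has no cluster of size one and has a cluster of size at least three. The sum of the errors is therefore negligible.

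Let $\Phi_{A,J}\in L^{\otimes q}$ be the averaged function of the isolated steps, summed over the $2^{|J|}$ choices of gaps. Given the isolated indices $\bj$ and the gaps, the number of ways to place the pairs is $n^{|J|}(\nu_J(\bj/n)+O(1/n))$. Since $|J|+q/2=m$, Lemma \ref{L:Ustat} gives the joint convergence
$$
n^{-m}\langle A,K_n\rangle\longrightarrow\sum_J\I_J(\Pi^{\otimes q}\Phi_{A,J}).
$$
It remains to show, for each $J$, that
\begin{equation}\label{E:Goal}
\sum_A\mu(A)\,\Pi^{\otimes q}\Phi_{A,J}=2^{-|J|}\sum_Dw(D)\tr_J\Lambda_D .
\end{equation}

\vskip 5pt\noindent
{\bf Step 2: Forgetting the order within a pair.}
Suppose first that some pair of $J$ is an arrow of $A$. Then $\Phi_{A,J}$ has as a factor an expected signed count of crossings within one step or between consecutive steps. There are no such crossings in (U). In (G) and (P), the reflection $h\mapsto1-h$ reverses their signs and keeps their arrows. So $\Phi_{A,J}=0$ in this case, in agreement with our convention for $\tr_J$.

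Otherwise, define $\Psi_{A,J}$ in the same way as $\Phi_{A,J}$, with two changes. The two points of each pair may now come in either order or coincide, so that their gap ranges over $-1,0,1$. Also, every assignment of crossings is allowed and is weighted by the product of the signs alone. Before averaging, this count is a product of functions $\lambda^\pm$, one for each arrow. By \eqref{E:Covariance} and Lemma \ref{L:Form},
\begin{equation}\label{E:Unordered}
\Pi^{\otimes q}\Psi_{A,J}=\tr_J\Lambda_D .
\end{equation}

We claim that the two strict orders of a pair contribute equally, whatever order conditions are imposed on the other pairs. Fix the variables of all the other clusters, and sort the terms by the pieces containing the two points. If these pieces share no variable, exchanging the end variables of one of them shows that the average is zero.

If they share a variable, read backwards the variables of the stretch of path from one piece to the other. This is a measure-preserving correspondence between the terms with one order and the terms with the other. It reverses both pieces, so it preserves the product of the two signs. In (U) and (G) it leaves the two crossings in place, and so it respects the conditions on the other clusters.

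In (P), the two pieces are either equal or are a left column and an adjacent hairpin. The correspondence may shift a column by one unit, but not past a column of another cluster. Moreover, the two columns cannot cross the same row of another cluster, since the left column meets only earlier rows and the column of the hairpin meets only later ones. So the conditions on the other clusters are again respected, and the claim follows.

\vskip 5pt\noindent
{\bf Step 3: Coincident points.}
The two points of a pair can coincide only if two arrows go to the same crossing. Their tails then form one pair of $J$ and their heads form another. Call any two arrows in this position a \emph{bigon}. A bigon involves only the steps of its own two clusters, so it contributes a scalar factor to both $\Phi_{A,J}$ and $\Psi_{A,J}$.

Let $\eta$ be its factor in $\Psi_{A,J}$. The coincidences account for a summand $\kappa$ of $\eta$. Here $\kappa$ is the expected number of crossings between two distant steps whose arrow has the direction of the bigon. In $\Phi_{A,J}$, a coincidence has weight $\frac12$ if the bigon is parallel and weight $0$ if it is antiparallel. By Step 2, the factor in $\Phi_{A,J}$ is accordingly
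$$
\tfrac14(\eta-\kappa)+\tfrac12\kappa=\tfrac14(\eta+\kappa)\qquad\text{or}\qquad\tfrac14(\eta-\kappa).
$$
Each pair of $J$ outside the bigons contributes a factor $\frac12$ relative to $\Psi_{A,J}$, again by Step 2. With \eqref{E:Unordered}, we obtain
$$
\Pi^{\otimes q}\Phi_{A,J}=2^{-|J|}\sum_T\Big(\prod_{\tau\in T}\pm\kappa_\tau\Big)\tr\Lambda_{D\setminus T}.
$$
Here $T$ ranges over the sets of bigons, the sign is $+$ exactly for parallel bigons, and the contraction is along the pairs of $J$ not used by $T$.

Multiply by $\mu(A)$ and sum over $A$. Group the terms by the positions and directions of the bigons in $T$ and by the undirected diagram $D\setminus T$. Each group is a multiple of the expression in Lemma \ref{L:Relations}, with $t=|T|$. So the groups with $T\neq\emptyset$ vanish, and the others add up to \eqref{E:Goal}.
\end{proof}

\begin{rem}
As a check, take $v=c_2$ in model (P). Only the diagram $\{1,3\},\{2,4\}$ contributes. Put $M=\Lambda^*\Lambda$, so that $\tr M=1/3$ and $\tr M^2=1/45$. The constant term of $Y(w)$ is $\frac18\tr M=1/24$. The double integral has kernel $\frac12(1-2(t_2-t_1))M$ and variance $1/1080$. The fourfold integral has variance $(\tr M)^2/24=1/216$. Hence
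$$
\E Y(w)=\frac1{24},\qquad \E Y(w)^2=\frac1{576}+\frac1{1080}+\frac1{216}=\frac7{960}.
$$
These agree with the limiting moments found in \cite{EHLN1}.
\end{rem}

\section{The local limit theorem}\label{S:Local}

Write $\ee(x)=\exp(2\pi ix)$, and let $\|x\|$ be the distance from $x\in\R/\Z$ to $0$. The characters of $\G_m$ are the functions $\ee(u)$, where $u$ is an additive invariant of type $m$ with values in $\R/\Z$. For a weight system with values in $\R/\Z$, put $\|w\|=\max_D\|w(D)\|$.

\subsection{Resampling in a window}

Let $I\subseteq\{1,\dots,n\}$ be an interval, and let $\F_I$ be the $\sigma$-algebra generated by the $\zeta_i$ with $i\notin I$. A \emph{site} is a multiple $i$ of $3$ such that $i$ and $i+1$ lie in $I$. At each site, we generate $\xi_i$ by drawing two independent points $\xi_i^0,\xi_i^1$ and a fair bit $x_i$, and setting $\xi_i=\xi_i^{x_i}$.

Changing $x_i$ reroutes the arc $\sigma_i\sigma_{i+1}$. The corresponding ring $\gamma_i$ is determined by the quadruple
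$$
\omega_i=(\xi_{i-1},\xi_i^0,\xi_i^1,\xi_{i+1})\in S^4 .
$$
The arcs of different sites are disjoint, and their quadruples are independent. Almost surely, every choice of the bits gives an embedded curve.

\begin{lemma}\label{L:Hopf}
For each $b\geq1$ there are sets $U_1,U_1',\dots,U_b,U_b'\subseteq S^4$, each of probability at least $cb^{-8}$, with the following properties. For sites $i<j$, almost surely:
\begin{enumerate}
\item $\lk(\gamma_i,\gamma_j)=1$ if $\omega_i\in U_e$ and $\omega_j\in U_e'$;
\item $\lk(\gamma_i,\gamma_j)=0$ if $\omega_i\in U_e\cup U_e'$ and $\omega_j\in U_{e'}\cup U_{e'}'$ with $e\neq e'$.
\end{enumerate}
The constant $c$ depends only on the model.
\end{lemma}

\begin{proof}
The linking number is a signed sum of values of $\lambda^+$, so it is a fixed function of $(\omega_i,\omega_j)$. First let $b=1$. In (U) the rings are arbitrary quadrilaterals, and we choose two that form a Hopf link in a cube inside $S$. In (G) and (P), changing only the height of the first row of $\sigma_i$ gives a ring that, as a cycle, is the boundary of a rectangle. Two rectangles overlapping at a corner have linking number $\pm1$. In (P) the horizontal sides $[i,n+1+i]$ and $[j,n+1+j]$ always overlap in the required way, so it suffices to interlace the heights. We take all coordinates of $\omega_i$ different from those of $\omega_j$. In each model, exchanging $\xi_i^0$ and $\xi_i^1$ adjusts the sign. Small neighborhoods of the two quadruples serve as $U_1$ and $U_1'$.

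For general $b$, compress the heights of this example affinely into each of $b$ disjoint horizontal slabs. This preserves the linking number, and rings in different slabs are unlinked. A quadruple has at most eight height coordinates, which gives the bound on the probability.
\end{proof}

\begin{lemma}\label{L:Product}
Let $k\geq1$ and $0<\tau\leq1/2$. There is an integer $s$ with $1\leq s\leq2\tau^{-1/k}$ and the following property. If $T_1,\dots,T_{2k}$ are independent, and each is the difference of two independent sums of $s$ fair bits, then
$$
0\leq\E\,\ee(\tau T_1\cdots T_{2k})\leq1-c_k,
$$
where $c_k>0$ depends only on $k$.
\end{lemma}

\begin{proof}
Call the expectation $\phi$. It is nonnegative because $\E\,\ee(yT_1)=\cos^{2s}(\pi y)$. We have $\E T_a^2=s/2$ and $\E T_a^4\leq3(s/2)^2$. So with $y_s=2\pi\tau(s/2)^k$,
$$
1-\phi\geq y_s^2/2-9^ky_s^4/24 .
$$
If $y_1\leq3^{-k}$, take the largest $s$ with $y_s\leq3^{-k}$. Then $s\leq2\tau^{-1/k}$ and $y_s\geq6^{-k}$, and we get $1-\phi\geq y_s^2/4$. If $y_1>3^{-k}$, take $s=1$. Then $\tau$ is bounded below in terms of $k$, and $1-\phi=4^{-k}(1-\cos2\pi\tau)$.
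\end{proof}

\begin{prop}\label{P:Window}
Let $u$ be an additive invariant of type $k\geq1$ with values in $\R/\Z$ and weight system $w$. Let $I$ have $\ell$ elements, and put $R=\ell\,\|w\|^{1/k}$. Then
$$
\big\|\,\E\big[\ee(u(K_n))\mid\F_I\big]\big\|_2\leq C\exp(-cR^{1/10}),
$$
where $c$ and $C$ depend only on $k$ and the model.
\end{prop}

\begin{proof}
The plan is to find many copies of one chord diagram among the rings. We may assume that $R$ is large. Choose $D$ with $\tau=\|w(D)\|=\|w\|$, and let $s$ be as in Lemma \ref{L:Product}. Put $N=\lfloor R^{1/10}\rfloor$. The concatenation $D^N$ of $N$ copies of $D$ has $b=kN$ chords.

Split the sites into $2b$ consecutive blocks of at least $\ell/8b$ sites each, one block for each point of $D^N$. If a block corresponds to the first end of the chord $e$, call one of its sites \emph{good} when its quadruple lies in $U_e$. For the second end, use $U_e'$. The number of good sites in a block is binomial, with mean at least
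$$
c\,\ell\,b^{-9}\geq c\,\tau^{-1/k}R^{1/10}.
$$
This exceeds $2s$ when $R$ is large. By Chernoff's bound, every block has at least $s$ good sites, except on an event of probability at most $C\exp(-cR^{1/10})$.

Outside that event, select the first $s$ good sites of each block. Condition on everything except the bits of the selected sites. This conditioning refines $\F_I$, and the selected bits remain independent and fair. Now $u(K_n)$ is a function
$$
G(x)=\sum_Xg_X\prod_{i\in X}x_i
$$
of those bits, where $g_X\in\R/\Z$ is the iterated difference of $u$ over the set of sites $X$. By Proposition \ref{P:Cube}, $g_X=0$ if $|X|>2k$.

Give a selected site the \emph{color} $a\in\{1,\dots,2k\}$ if its block corresponds to the point $a$ in one of the copies of $D$. Let $x'$ be an independent copy of $x$. Let $\square G$ be the alternating sum of $G$ over the $4^k$ ways to use either $x$ or $x'$ for each color. Applying the Cauchy--Schwarz inequality once for each color gives
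\begin{equation}\label{E:Box}
|\E\,\ee(G)|^{4^k}\leq\E\,\ee(\square G).
\end{equation}

A monomial that misses a color cancels in $\square G$. Hence
$$
\square G=\sum_Xg_X\prod_{i\in X}(x_i-x_i'),
$$
where $X$ has exactly one site of each color. By Proposition \ref{P:Cube} and Lemma \ref{L:Hopf}, $g_X=0$ unless the blocks of $X$ are the ends of $k$ chords of $D^N$. In that case $g_X$ is the value of $w$ on the diagram formed by those chords. Since $u$ is additive, this value vanishes unless the chords make up one copy of $D$. Therefore
$$
\square G=\Big(\sum_{l=1}^N\ \prod_{a=1}^{2k}T_{l,a}\Big)\,w(D),
$$
where $T_{l,a}$ is the sum of $x_i-x_i'$ over the selected sites of color $a$ in the $l$th copy. The $T_{l,a}$ are independent and symmetric. So by Lemma \ref{L:Product}, the right side of \eqref{E:Box} is at most $(1-c_k)^N$. Together with the bound on the exceptional event, this proves the proposition.
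\end{proof}

\subsection{Invariants of different types}

Proposition \ref{P:Window} sees only the top weight system of a character, which may be very small even when a lower term is large. To treat that case, we use several windows and apply the pigeonhole principle once more.

For $\theta\in\R^d$, write $\theta\cdot v=\sum_j\theta_jv_j$ and $|\theta|=\max_j|\theta_j|$.

\begin{prop}\label{P:Characters}
Let $u_0\in\Hom(\G_m,\R/\Z)$. There is an $\epsilon\in(0,1/2)$ such that, for all $\alpha>0$ and all $|\theta|\leq\epsilon$,
$$
\big|\E\,\ee\big((u_0+\theta\cdot v)(K_n)\big)\big|\leq C_\alpha(1+R)^{-\alpha}.
$$
Here $R=\max_jn|\theta_j|^{1/m_j}$ if $u_0=0$, and $R=n$ otherwise. The constant does not depend on $\theta$ or $n$.
\end{prop}

\begin{proof}
Let $k_0\geq1$ be the least type of $u_0$ if $u_0\neq0$, and let $k_0=1$ otherwise. For $k_0\leq k\leq m$, put
$$
u^{(k)}=u_0+\sum_{m_j\leq k}\theta_jv_j,\qquad R_k=\max_{m_j=k}n|\theta_j|^{1/k},
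$$
with an empty maximum equal to $0$. If $u_0\neq0$, redefine $R_{k_0}$ to be $n$. Then $R=\max_kR_k\leq n$.

The $w_j$ of each degree are linearly independent, and a nonzero $u_0$ has a nonzero weight system in degree $k_0$. So for small $\epsilon$, the degree $k$ weight system $w^{(k)}$ of $u^{(k)}$ satisfies
\begin{equation}\label{E:Symbol}
\|w^{(k)}\|^{1/k}\geq cR_k/n .
\end{equation}

We may assume that $R$ is large. Put $\delta=1/(8m)$. Let $k$ be the largest index with $R_k\geq R^{\delta^k}$, and put $\rho=R_k$. Then $R_l\leq\rho^\delta$ for $l>k$. Hence
$$
F=\sum_{m_j>k}\theta_jv_j(K_n)
$$
has coefficients satisfying $|\theta_j|\,n^{m_j}\leq\rho^{1/8}$. We must estimate the expectation of $\ee(u^{(k)}(K_n))\,\ee(F)$.

Fix an integer $p\geq1$. Choose $2mp$ disjoint intervals in $\{1,\dots,n\}$, called \emph{windows}, each with $\ell=\lceil n\rho^{-1/2}\rceil$ elements. This is possible when $R$ is large in terms of $p$. Expand $F$ by Proposition \ref{P:Formula} and \eqref{E:Sum}. For a set $T$ of windows, let $F_T$ collect the terms whose indices meet exactly the windows in $T$. Then $F=\sum_TF_T$, and $F_T=0$ if $|T|>2m$. Also, $F_T$ is $\F_I$-measurable for every window $I\notin T$. If $T\neq\emptyset$, Proposition \ref{P:Moments} gives, for every finite $p'$,
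$$
\|F_T\|_{p'}\leq C\rho^{1/8}(\ell/n)^{1/2}\leq C\rho^{-1/8}.
$$

Replace $\ee(F-F_\emptyset)$ by its Taylor polynomial of degree $p-1$. This changes the expectation by $O(\rho^{-p/8})$. What remains is a bounded linear combination of terms
$$
\E\big[\ee(u^{(k)}(K_n))\,\ee(F_\emptyset)\,F_{T_1}\cdots F_{T_r}\big],\qquad 0\leq r<p,
$$
in which the sets $T_1,\dots,T_r$ are nonempty and have at most $2m$ elements each.

These sets cover fewer than $2mp$ windows, so some window $I$ is free. The product $\ee(F_\emptyset)F_{T_1}\cdots F_{T_r}$ is then $\F_I$-measurable and bounded in $L^2$. By \eqref{E:Symbol}, we have $\ell\,\|w^{(k)}\|^{1/k}\geq c\rho^{1/2}$. Conditioning on $\F_I$ and applying Proposition \ref{P:Window}, we find that the term is at most $C\exp(-c\rho^{1/20})$ in absolute value.

The whole expectation is thus $O(\rho^{-p/8})$. Since $\rho\geq R^{\delta^m}$ and $p$ is arbitrary, the proposition follows.
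\end{proof}

\subsection{Proofs of the main theorems}

The arguments below apply to each of the models (P), (G), and (U).

\begin{proof}[Proof of Theorem \ref{T:Local}]
For $y\in\R^d$, put
$$
\phi_n(y)=\E\,\ee\Big(\sum_jy_jv_j(K_n)/n^{m_j}\Big),\qquad\phi(y)=\E\,\ee\Big(\sum_jy_jY(w_j)\Big).
$$
By Proposition \ref{P:Convergence}, $\phi_n\to\phi$ pointwise. Apply Proposition \ref{P:Characters} with $u_0=0$, and let $\Omega_n$ be the box $|y_j|<\epsilon n^{m_j}$. On $\Omega_n$ we have $|\phi_n(y)|\leq C_\alpha(1+|y|)^{-\alpha}$ for every $\alpha$. The limit $\phi$ satisfies the same bounds on all of $\R^d$, so it is the characteristic function of a bounded smooth density $f$. By dominated convergence, $1_{\Omega_n}\phi_n\to\phi$ in $L^1(\R^d)$.

Fourier inversion on $\G_m$ gives
$$
\PP([K_n]=g)=\int\ee(-u(g))\ \E\,\ee(u(K_n))\,du,
$$
where $du$ is the Haar probability measure on $\Hom(\G_m,\R/\Z)$. The identity component of this compact group is the torus of characters $\theta\cdot v$. On it, $du=d\theta/|\Tor\G_m|$.

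The complement of $\{\theta\cdot v:|\theta|<\epsilon\}$ is compact. It is therefore covered by finitely many of the neighborhoods that Proposition \ref{P:Characters} provides around nonzero characters $u_0$. So it contributes $O(n^{-Q-1})$ to the integral, uniformly in $g$. On the remaining set, substitute $\theta_j=y_j/n^{m_j}$. This yields
$$
|\Tor\G_m|\,n^Q\,\PP([K_n]=g)=\int_{\Omega_n}\ee\Big(-\sum_jy_jv_j(g)/n^{m_j}\Big)\phi_n(y)\,dy+O(1/n).
$$
The integral differs from $f(v_1(g)/n^{m_1},\dots,v_d(g)/n^{m_d})$ by at most $\|1_{\Omega_n}\phi_n-\phi\|_{L^1}$. This bound does not depend on $g$ and tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Limit}]
Joint convergence in distribution is Proposition \ref{P:Convergence}. The normalized invariants are bounded in every $L^p$ by Proposition \ref{P:Moments}, so all their joint moments converge.

Suppose that $w\neq0$, which forces $m\geq2$. By Theorem \ref{T:Structure}, $v$ is a polynomial in the $v_j$ of weighted degree at most $m$. Its part $P$ of weighted degree $m$ is nonzero, since $v$ is not of type $m-1$. Dividing by $n^m$ and passing to the limit, we get $Y(w)=P(Y(w_1),\dots,Y(w_d))$. The preimage of a null set under a nonconstant polynomial is null. So $Y(w)$ has a density by Theorem \ref{T:Local}.
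\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Decay}]
Since $f$ is bounded, Theorem \ref{T:Local} gives
$$
\PP(K_n=K)\leq\PP([K_n]=[K])\leq C_m\,n^{-Q}
$$
for every $m\geq2$, uniformly in $K$. The Conway coefficients $c_2,c_4,\dots,c_{2k}$ are of type $2k$. They realize every vector of $\Z^k$, so they are algebraically independent. By Theorem \ref{T:Structure}, we have $Q\geq d\geq k$ when $m=2k$. Now take $k\geq\alpha$.
\end{proof}

\subsection{Some further questions}

Our results leave several natural questions open.
\begin{itemize}
\item Is the probability of the unknot exponentially small in these models? The exponent $4^k$ in \eqref{E:Box} limits our method to invariants whose type is at most logarithmic in $n$.
\item Is the density $f$ positive at the origin for every $m$? If so, Theorem \ref{T:Local} gives the exact asymptotics of the probability that invariants of type $m$ fail to distinguish $K_n$ from a fixed knot.
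\item In the three models considered here, any two distant steps cross with probability bounded below. This fails for a closed random walk without confinement. What are the scaling exponents and the limit laws in that case?
\end{itemize}

\end{document}
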